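\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\of}{\mathcal{O}}
\newcommand{\W}{{\textstyle\bigwedge}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\contr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[Fatighenti's surfaces and reduction modulo 7]{Fatighenti's surfaces with $p_g=1$, $q=0$, $K^2=6$\\ and reduction modulo 7}
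\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, computer-free proof of Fatighenti's theorem that $\Z/7$ quotients of linear sections of $\Gr(2,7)$ and $\Gr(3,6)$ yield surfaces of general type with $p_g=1$, $q=0$ and $K^2=6$. One argument serves both Grassmannians. It combines Bertini's theorem with a dimension bound obtained by reduction modulo 7.
\end{abstract}

\maketitle

\section{Introduction}
Since Godeaux, a standard way of obtaining complex surfaces of general type with small invariants has been to divide a complete intersection by a finite group acting freely. The invariants of such a quotient are easy to compute. The real issue is smoothness: the equations have to be chosen in small linear systems, and Bertini's theorem says nothing along their base loci.

Surfaces with $p_g=1$ and $q=0$ were constructed, among others, by Todorov \cite{todorov} and by Park, Park and Shin \cite{park}. Fatighenti \cite{fat} found further examples by applying Godeaux's method inside Grassmannians. Our purpose is to give a simple proof of his result.

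\begin{thm}[Prop.~\ref{models}, Thm.~\ref{smooth}, Cor.~\ref{surfaces}]\label{main}
Each of the following is a smooth surface with a free action of $\Z/7$:
\begin{itemize}
\item a suitable invariant linear section $S\subset\Gr(2,7)$ of codimension $8$, or equivalently the zero scheme of a general invariant section of $\mathcal{E}=\mathcal{Q}(1)\oplus\of(1)^{\oplus2}$ on $\Gr(2,6)$;
\item a suitable invariant linear section $T\subset\Gr(3,6)$ of codimension $7$.
\end{itemize}
The quotients are minimal surfaces of general type with $p_g=1$, $q=0$, $K^2=6$ and fundamental group $\Z/7$. For $S$ and $T$ one may take the general members of the families \eqref{families} below.
\end{thm}

In \cite{fat} the two Grassmannians are treated separately. The smoothness of $S$ is reduced, by a criterion from exterior differential systems, to rank conditions whose verification is not written out. The smoothness of $T$ is left to computer algebra. Borisov and Fatighenti \cite[\S2]{bf} later checked smoothness in another subfamily of the surfaces $T$, by computing Jacobian minors in twenty affine charts. We know of no earlier proof by hand for $\Gr(3,6)$.

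Our argument runs as follows. The Pl\"ucker coordinates fall into seven eigenspaces, and so define seven linear systems. We show that the locus where all but $s\le5$ of these systems vanish has dimension less than $s$ (Lemma \ref{few}). Indeed, modulo 7 the generator of the group degenerates to a single Jordan block, and the locus degenerates into the union of the Schubert cells of dimension less than $s$. Consequently each point of a general $S$ or $T$ is a base point of at most one system. It is then enough to examine one system at a time, which takes a few lines (Lemma \ref{one}), and Bertini's theorem deals with the other six. The same proof gives the Calabi--Yau threefold of \cite{fat}.

The construction itself is Fatighenti's, and the passage to $\Gr(2,6)$ is due to Manivel \cite{manivel} and Inoue--Ito--Miura \cite{iim}. The idea of controlling the number of weights in an exterior power by counting Young tableaux modulo a prime comes from the proof of the Erd\H{o}s--Heilbronn conjecture by Dias da Silva and Hamidoune \cite{dsh}. Specialising a $p$-th root of unity to $1$ is familiar from Chebotar\"ev's theorem on roots of unity, see \cite{sl}. What we add is the use of these two devices to bound base loci.

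\section{From invariant linear sections to surfaces of general type}

\subsection{The actions of $\Z/7$ and the invariant families}
Let $\epsilon$ be a primitive seventh root of unity. Let $V_7$ have basis $v_0,\dots,v_6$, and put $V_6=\langle v_1,\dots,v_6\rangle$. A generator $\tau$ of $\Z/7$ acts on both spaces by $\tau v_i=\epsilon^iv_i$. Throughout,
\[
G=\Gr(r,V)\subset\PP(\W^rV)\quad\text{is either}\quad \Gr(2,V_7)\quad\text{or}\quad\Gr(3,V_6).
\]
These have dimensions $10$ and $9$ and canonical bundles $\of(-7)$ and $\of(-6)$. Both have degree $42$. We write $P\subset V$ for a point of $G$ and $p\in\W^rV$ for a Pl\"ucker vector of $P$. An automorphism of $V$ and the induced automorphism of $\W^rV$ are denoted by the same letter.

Let $x_i$ be the dual basis, so that the Pl\"ucker coordinates are the forms $x_{i_1\dots i_r}=x_{i_1}\wedge\dots\wedge x_{i_r}$. For $k\in\Z/7$, the space of forms of \emph{weight} $k$ is
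\[
H_k=\langle\, x_{i_1\dots i_r}\mid i_1+\dots+i_r\equiv k \bmod 7\,\rangle .
\]
The \emph{weights of a point} $P$ are the elements of
\[
\wt(P)=\{k\in\Z/7\mid P\text{ is not a base point of }H_k\}.
\]
Equivalently, $k\in\wt(P)$ when $p$ has a nonzero component in the $\epsilon^k$-eigenspace of $\tau$.

Choose $h_k\in H_k$ for every $k$, and on $\Gr(2,7)$ choose one more form $h_0'\in H_0$. We obtain the invariant schemes
\begin{equation}\label{families}
\begin{aligned}
W&=\{h_0=\dots=h_6=0\}\subset\Gr(2,7),\qquad S=W\cap\{h_0'=0\},\\
T&=\{h_0=\dots=h_6=0\}\subset\Gr(3,6).
\end{aligned}
\end{equation}
The letter $X$ will stand for any of the three, and $c\in\{7,8\}$ for the number of its equations.

\subsection{The model in $\Gr(2,6)$}
Let $\mathcal{Q}$ be the quotient bundle on $\Gr(2,V_6)$. A linear map $\varphi\colon\W^2V_6\to V_6$ defines a section of $\mathcal{Q}(1)$, whose value at $P$ is the composite $\W^2P\to V_6\to V_6/P$. We recall the graph construction of \cite{manivel, iim}, keeping track of the action.

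\begin{proposition}\label{models}
Suppose that $x_{0k}$ occurs in $h_k$ for $k=1,\dots,6$. Then $S$ is equivariantly isomorphic, by a linear projection, to the zero scheme of an invariant section of $\mathcal{E}$. Every invariant section arises in this way.
\end{proposition}

\begin{proof}
After rescaling, $h_k=x_{0k}-\varphi_k$ for $k\ne0$, where $\varphi_k\in\W^2V_6^*$ is an arbitrary form of weight $k$. Thus $\varphi=\sum\varphi_k\otimes v_k$ is an arbitrary equivariant map $\W^2V_6\to V_6$. The equations $h_1=\dots=h_6=0$ define its graph
\[
\{y+v_0\wedge\varphi(y)\mid y\in\W^2V_6\}\subset\W^2V_7 .
\]
On the graph, the Pl\"ucker equations $p\wedge p=0$ become $y\wedge y=0$ and $\varphi(y)\wedge y=0$. The former define $\Gr(2,6)$. The latter define the zero scheme of the section given by $\varphi$, since wedging with $y$ embeds $\mathcal{Q}$ as a subbundle of $\W^3V_6\otimes\of(1)$. Finally, $h_0$ and $h_0'$ do not involve the index $0$, and they are arbitrary invariant sections of $\of(1)$ on $\Gr(2,6)$.

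By the Borel--Weil theorem $H^0(\mathcal{Q}(1))$ is an irreducible $\mathrm{GL}(V_6)$-module. So the nonzero map $\Hom(\W^2V_6,V_6)\to H^0(\mathcal{Q}(1))$ is onto, and it remains onto on $\Z/7$-invariants. This gives the last assertion.
\end{proof}

\subsection{Smoothness and freeness of the action}
The main step is the following bound.

\begin{lemma}\label{few}
If $A\subset\Z/7$ has $s$ elements, with $1\le s\le5$, then $G_A=\{P\in G\mid\wt(P)\subset A\}$ has dimension less than $s$.
\end{lemma}

\begin{proof}
The locus $G_A$ is defined by $\prod_{a\in A}(\tau-\epsilon^a)\,p=0$. Define $u\in\mathrm{GL}(V)$ by
\[
uv_i=\epsilon^iv_i+v_{i-1},
\]
omitting the last term for the first basis vector. Its eigenvalues are distinct and are those of $\tau$, so $u$ is conjugate to $\tau$. Hence $G_A$ is isomorphic to the locus $\prod_{a\in A}(u-\epsilon^a)\,p=0$ in $G$. These equations define a projective scheme over $\Z[\epsilon]$. The fibre dimension of a proper morphism is upper semicontinuous on the base \cite[Cor.~13.1.5]{ega}. Specialising along $\Z[\epsilon]\to\overline{\F}_7$, $\epsilon\mapsto1$, we get
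\[
\dim G_A\le\dim Z,\qquad Z=\{P\in G(\overline{\F}_7)\mid (u-1)^sp=0\},
\]
where now $uv_i=v_i+v_{i-1}$. We work over $\overline{\F}_7$ and show that $Z$ meets no Schubert cell of dimension at least $s$.

As usual, label the vector $v_{i_1}\wedge\dots\wedge v_{i_r}$, $i_1<\dots<i_r$, as $e_\lambda$, where $\lambda$ is a Young diagram in the $2\times5$ or $3\times3$ rectangle. The row $\lambda_{r+1-j}$ counts the basis vectors that precede $v_{i_j}$ and do not occur in the product. Give $e_\lambda$ degree $|\lambda|$. Expanding $\bigwedge_j(v_{i_j}+v_{i_j-1})$, we find
\[
(u-1)e_\lambda=Ne_\lambda+(\text{terms of degree}<|\lambda|-1),
\]
where $Ne_\lambda$ is the sum of the $e_\mu$ with $\mu$ obtained from $\lambda$ by removing one box. The Schubert cell of $\lambda$ has dimension $|\lambda|$, and its points have $p=e_\lambda+(\text{terms of lower degree})$. For such a point, the part of $(u-1)^sp$ of degree $|\lambda|-s$ is $N^se_\lambda$. It therefore suffices to find, whenever $|\lambda|\ge s$, an integer $m\ge s$ with $N^me_\lambda\ne0$.

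If $\lambda/\mu$ has $m$ boxes, the coefficient of $e_\mu$ in $N^me_\lambda$ is the number of standard tableaux of shape $\lambda/\mu$. When this shape is an ordinary Young diagram, the number divides $m!$ by the hook length formula \cite{frt}, so it is prime to $7$ if $m\le6$. We choose $\mu$ as follows.
\begin{itemize}
\item If $|\lambda|\le6$, take $\mu=\emptyset$.
\item If $r=2$, take $\mu=(1,1)$ for $|\lambda|=7,8$ and $\mu=(2,2)$ for $|\lambda|=9,10$. If $r=3$ and $|\lambda|=8,9$, take $\mu=(1,1,1)$. We have removed whole columns, leaving an ordinary diagram with $5$ or $6$ boxes.
\item There remain $\lambda=(3,3,1)$ and $(3,2,2)$. Take $\mu=(1,1)$ and $(2)$ respectively. Then $\lambda/\mu$ consists of a $2\times2$ square and a separate box. So $m=5$, and there are $5\cdot2=10$ tableaux.
\end{itemize}
In each case $m\ge s$ and the coefficient is nonzero modulo $7$.
\end{proof}

To deal with points having six or seven weights, consider the open sets
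\[
U_k=\{P\in G\mid j\in\wt(P)\text{ for all }j\ne k\},\qquad k\in\Z/7.
\]

\begin{lemma}\label{one}
If the one or two equations of $X$ of weight $k$ are general, they cut out a smooth subscheme of $U_k$ of the expected codimension.
\end{lemma}

\begin{proof}
Otherwise a nonzero linear combination $\omega$ of these equations vanishes on the affine tangent space $V\wedge\W^{r-1}P$ to $G$ at some $P\in U_k$. In terms of contractions,
\begin{equation}\label{tangent}
(v\contr\omega)|_P=0\quad\text{for all }v\in V.
\end{equation}

Let $G=\Gr(2,7)$. The space $H_k$ has a basis of three forms $x_{ij}$ with disjoint pairs of indices. A general subspace of dimension at most two contains none of the three, so $\omega$ involves at least two of them. Its kernel is then spanned by at most three of the $v_i$, and contains $P$ by \eqref{tangent}. Thus $P$ has at most three nonzero Pl\"ucker coordinates, and $P\notin U_k$.

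Let $G=\Gr(3,6)$. We may take $\omega=h_k$, with all coefficients nonzero. If $k=0$, then $\omega=\alpha x_{124}+\beta x_{356}$, and \eqref{tangent} says that $x_{ij}|_P=0$ whenever $\{i,j\}$ lies in $\{1,2,4\}$ or in $\{3,5,6\}$. Every triple contains such a pair, so $p=0$, which is absurd. If $k\ne0$, multiplying all indices by $k^{-1}$ modulo $7$ reduces us to $k=1$. Then
\[
\omega=\alpha x_{125}+\beta x_{134}+\gamma x_{456},\qquad
x_2\wedge(v_3\contr\omega)=\beta x_{124},\qquad
x_3\wedge(v_4\contr\omega)=\gamma x_{356}.
\]
By \eqref{tangent}, both $x_{124}$ and $x_{356}$ vanish at $P$. Hence $0\notin\wt(P)$, and $P\notin U_1$.
\end{proof}

\begin{thm}\label{smooth}
For a general choice of the equations \eqref{families}, $X$ is smooth of codimension $c$ in $G$, and $\Z/7$ acts freely on it.
\end{thm}

\begin{proof}
Let $L$ be the vector space of all choices of equations, and fix $A\subset\Z/7$ with $1\le|A|\le5$. Passing through a point $P$ with $\wt(P)=A$ imposes at least $|A|$ independent linear conditions on $L$, one on each $h_a$ with $a\in A$. By Lemma \ref{few}, such points form a set of dimension less than $|A|$. So the corresponding incidence variety has dimension less than $\dim L$, and cannot dominate $L$. Therefore every point of a general $X$ has at least six weights, that is,
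\[
X\subset U_0\cup\dots\cup U_6 .
\]
A fixed point of $\tau$ has only one weight. Since $7$ is prime, the action on $X$ is free.

Now fix $k$. By Lemma \ref{one}, general equations of weight $k$ cut out a smooth subscheme of $U_k$. The systems $H_j$ with $j\ne k$ have no base points on $U_k$, by definition. Bertini's theorem says that a general member of a base point free system on a smooth complex variety is a smooth divisor, possibly empty \cite[III.10.9, III.10.9.2]{hartshorne}. Applying it to the remaining equations in turn, we see that $X\cap U_k$ is smooth of codimension $c$ for a dense set of choices in $L$. This set is constructible, so it contains a dense open subset. We conclude by intersecting these seven open subsets.
\end{proof}

\subsection{The quotient surfaces and the quotient Calabi--Yau threefold}
What remains is standard. Let $X$ be smooth of codimension $c$ with a free action, as in Theorem \ref{smooth}, and put $\tX=X/(\Z/7)$.

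The smooth complete intersections of $c$ hyperplanes in $G$ form a smooth proper family over a connected base, so $X$ is diffeomorphic to a general one. By the Lefschetz hyperplane theorem, $X$ is connected and simply connected. Hence $\tX$ is a smooth projective variety with $\pi_1(\tX)=\Z/7$. Kodaira vanishing gives $H^i(G,\of(m))=0$ for $0<i<\dim G$ and all $m$. The Koszul complex of $X$ then yields
\begin{equation}\label{koszul}
h^0(\of_X(1))=\dim\W^rV-c,\qquad h^i(\of_X)=0\quad\text{for }0<i<\dim X.
\end{equation}
The vanishing passes to $\tX$ on taking invariants.

\begin{corollary}\label{surfaces}
For $X=S$ or $T$, the quotient $\tX$ is a minimal surface of general type with $p_g=1$, $q=0$, $K^2=6$ and $\pi_1=\Z/7$.
\end{corollary}

\begin{proof}
By adjunction $K_X=\of_X(1)$, so $K_X$ is ample and $K_X^2=\deg G=42$. By \eqref{koszul} we have $q(X)=0$ and $p_g(X)=21-8=20-7=13$, so $\chi(\of_X)=14$. The map $X\to\tX$ is \'etale of degree $7$. Thus $K_{\tX}$ is ample, $K_{\tX}^2=6$ and $\chi(\of_{\tX})=2$. As $q(\tX)=0$, we get $p_g(\tX)=1$.
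\end{proof}

Together with Proposition \ref{models} and Theorem \ref{smooth}, this proves Theorem \ref{main}. We also recover the threefold of \cite{fat}.

\begin{corollary}
The quotient $\tW$ is a smooth Calabi--Yau threefold with $h^{1,1}=1$ and $h^{2,1}=8$.
\end{corollary}

\begin{proof}
By adjunction $K_W$ is trivial, so $\chi(\of_{\tW})=\chi(\of_W)/7=0$. As $h^1(\of_{\tW})=h^2(\of_{\tW})=0$, there is a nonzero holomorphic $3$-form on $\tW$. It has no zeros, because its pullback to $W$ has none. Finally $b_2(W)=1$ and $e_{\mathrm{top}}(W)=-98$ by \cite[Table 1, No.~12]{iim}. Hence $h^{1,1}(\tW)=1$ and $e_{\mathrm{top}}(\tW)=-14$, which gives $h^{2,1}(\tW)=8$.
\end{proof}

\begin{rmk}
The papers \cite{fat} and \cite{bf} also study an additional involution, which exists on proper subfamilies of \eqref{families}. The corollaries apply to every smooth member of these subfamilies on which $\Z/7$ acts freely, and the involution descends to $\tX$ because it normalises $\Z/7$. Theorem \ref{smooth} concerns the general member of the whole family, which is what Theorem \ref{main} requires. It does not address smoothness within those subfamilies.
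\end{rmk}

\end{document}
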